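\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\ceq}{{\rm ceq}}
\newcommand{\feq}{{\rm feq}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\cd}{{\rm cd}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bfV}{{\mathbf V}}
\newcommand{\cD}{{\mathscr D}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title{Universality; consistent existence in every cardinal}
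\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is consistent that the continuum is arbitrarily large and yet the
non-simple theory $T_{\ceq}$, equivalently $T_{\feq}$, has a universal
model in every infinite cardinal. Hence the Kojman--Shelah non-existence
theorem for linear orders does not extend to theories with the tree
property. The same universe has a universal graph in every infinite
cardinal, including the singular cardinals below the continuum. These
results follow from one combinatorial statement, on a universal colouring
of finite sets by ordinals, which we force over a model of GCH without
collapsing cardinals. The parallel holds with any regular cardinal in place
of $\aleph_0$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\bigskip
\noindent \S0 \quad Introduction, pg.~\pageref{s0}
\medskip

\noindent \S1 \quad On universal colourings and $T_{\ceq}$, pg.~\pageref{s1}
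\medskip

\noindent \S2 \quad On the forcing, pg.~\pageref{s2}
\medskip

\noindent \S3 \quad On amalgamation and preserving cardinals, pg.~\pageref{s3}

\section{Introduction}\label{s0}

The universality spectrum of a theory $T$ is the class of cardinals in
which $T$ has a universal model; it is surveyed in \cite{Dj05} and
\cite{Sh:1151}. It contains every $\lambda>|T|$ with
$2^{<\lambda}=\lambda$, so the problem concerns the other cardinals. For
complicated theories ZFC gives negative answers. If $\lambda$ is regular
and $\mu^+<\lambda<2^\mu$ for some $\mu$, then there is no universal linear
order in $\lambda$ \cite{KS92}. Results of this kind hold for the strict
order property \cite{KS92}, for ${\rm SOP}_4$ \cite{Sh:500} and for groups
\cite{Sh:1029}. One would like to know whether they reach all the
non-simple theories.

The test case is $T_{\feq}$, or its variant $T_{\ceq}$. These theories have
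${\rm TP}_2$, so they are not simple, but they are ${\rm NSOP}_1$
\cite{CR16}. Non-existence for them was first proved near singular
cardinals at which SCH fails \cite{Sh:457}, \cite{DS06}. Shelah
\cite{Sh:1164} found two further criteria, which can apply when
$\mu=\mu^{<\mu}<\lambda<2^\mu$. One (1.5 there) is for weakly Mahlo
$\lambda$; it needs $\mathfrak d_\theta>\lambda$ for a stationary set of
inaccessibles $\theta$ which has club guessing. The other (2.7 there) needs
$\mathfrak b_\theta>\lambda$ together with a guessing principle. That paper
asks whether simplicity is the dividing line, and hopes for complementary
consistency results at $\lambda=\mu^+$.

On the positive side, it is consistent with $\neg$CH that there is a
universal linear order in $\aleph_1$ \cite{Sh:100}. There can be a
universal graph in a prescribed regular $\lambda<2^\mu$ \cite{Sh:175},
\cite{Sh:175a}, also when $\mu$ is strong limit singular \cite{PS22}.
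Mekler \cite{Me90} treats relational classes with strong amalgamation
properties in $\aleph_1$ and $\aleph_2$. For $T_{\feq}$ there can be a
jointly universal family of $\mu^{++}<2^\mu$ models of cardinality $\mu^+$
\cite{Sh:457}, \cite{DS04}. To our knowledge, no non-simple theory was
known to consistently have a universal model in a regular $\lambda$ with
$\mu^+<\lambda<2^\mu$. We get all cardinals at once.

\begin{theorem}\label{main}
Assume {\rm GCH}, $\mu$ is regular, $\Lambda>\mu$ is a successor cardinal
and $\chi=\Lambda^+$. There is a $(<\mu)$-complete forcing notion $\bbP$ of
cardinality $\chi$, preserving cardinals and cofinalities, such that in
$\bfV^{\bbP}$ we have $2^\mu=\chi$ and each of the following classes has a
universal member in every uncountable cardinal $\lambda\ge\mu$:
\begin{enumerate}
\item[(a)] the models of $T_{\ceq}$, and the models of $T_{\feq}$,
\item[(b)] graphs, and all structures in a given relational vocabulary of
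cardinality $<\mu$,
\item[(c)] groups of exponent $p$ and nilpotency class $\le2$, for a given
odd prime $p$,
\item[(d)] when $\mu>\aleph_0$: all structures in a given vocabulary of
cardinality $<\mu$ without individual constants, and Steiner triple
systems.
\end{enumerate}
\end{theorem}

\begin{discussion}
1) Take $\mu=\aleph_0$. As $T_{\ceq}$ is $\aleph_0$-categorical, its
spectrum is then the class of all infinite cardinals, while $2^{\aleph_0}$
is as large as we like. So simplicity is not the dividing line for ZFC
theorems like the one on linear orders. Moreover, the values of the
function $\mu\mapsto2^\mu$ in this universe decide the problem for
$T_{\ceq}$ in no uncountable cardinal below the continuum, see \ref{cohen}.

2) Weakly Mahlo cardinals are included. It follows that in
\cite[1.5]{Sh:1164} the assumption $\mathfrak d_\theta>\lambda$ cannot be
weakened to $2^\theta>\lambda$, see \ref{mahlo}.

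3) Even for graphs, we know of no earlier result giving a universal member
in a singular cardinal below the continuum, or in all cardinals below a
large continuum together. For a global result in the opposite direction see
\cite{Go22}.

4) Clauses (c) and (d) give more examples whose generic theories have
${\rm TP}_2$ and are ${\rm NSOP}_1$, see \cite{Bd16}, \cite{dEMRS},
\cite{KR18}, \cite{BC20}.
\end{discussion}

In \S1 we reduce the theorem to the existence of a single universal
colouring. In \S2 we define the forcing, and in \S3 we show that it works.
The idea of embedding the different structures into almost disjoint parts
of one generic structure is from \cite{Sh:175}, \cite{Sh:175a} and
\cite{Me90}. Conditions with one level for each of many cardinals come from
Baumgartner's forcing of almost disjoint sets \cite{Ba76}. We add two
things. Each level bounds the colours which lower levels may use, and this
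lets the colours be arbitrary ordinals. Each level also ranks the finite
sets, and the lower levels colour them in the order of their ranks. This
lets the constructions for all cardinals depend on one another.

We do not characterize the theories for which the conclusion of \ref{main}
is consistent.

\begin{question}
1) Is it consistent for every simple theory of cardinality $<\mu$? For
every ${\rm NSOP}_1$ one?

2) Does a universal model of $T_{\ceq}$ in a regular $\lambda$ yield a
universal function from $\lambda\times\lambda$ to $\lambda$, in the sense of
\ref{regular}?
\end{question}

\subsection{Preliminaries}

\begin{notation}
A member of a class is universal in $\lambda$ if it has cardinality
$\lambda$ and every member of cardinality $\lambda$ embeds into it. For
models of a complete theory the embeddings are elementary. Relation and
function symbols have positive arity. We write $f''v$ for the image of the
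set $v$. In forcing, $p\le q$ means that $q$ is stronger.
\end{notation}

\begin{definition}
A model of $T^0_{\ceq}$ or of $T^0_{\feq}$ is partitioned by two unary
predicates $P,Q$.

1) A model of $T^0_{\ceq}$ has an equivalence relation $E$ on $Q$ and a
function $F:Q\times P\to Q$ such that $F(a,z)\,E\,a$, and $F(a,z)=F(b,z)$
whenever $a\,E\,b$. For other pairs $F(a,z)=z$.

2) A model of $T^0_{\feq}$ has a ternary relation giving an equivalence
relation $E_z$ on $Q$ for each $z\in P$.

3) $T_{\ceq}$ and $T_{\feq}$ are the respective model completions, see
\cite[\S1]{Sh:1164}.
\end{definition}

The following is standard, see \cite{CK} on special models.

\begin{fact}\label{standard}
Let $T^0$ be a universal theory with the joint embedding property and
infinite models, and let $\lambda>|T^0|+\aleph_0$.

1) If $2^{<\lambda}=\lambda$, then $T^0$ has a universal model in
$\lambda$.

2) If $T^0$ has a universal model in $\lambda$ and has a model completion,
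then the model completion has a universal model in $\lambda$.
\end{fact}

\section{On universal colourings and $T_{\ceq}$}\label{s1}

In this section $\mu$ is regular and $\Lambda>\mu$ is a successor cardinal.
We work in ZFC.

\begin{definition}\label{graded}
1) For an ordinal $x$ let $\nu(x)=|x|+\mu$. For a non-empty finite set $v$
of ordinals let $\nu(v)=\nu(\max v)$.

2) A \emph{graded colouring} is a function $c$ on the non-empty finite
subsets of $\Lambda$ with $c(v)<\nu(v)^+$ for all $v$. A function
$F:\lambda^n\to\lambda$ is \emph{graded} if
$F(x_1,\dots,x_n)<\nu(\{x_1,\dots,x_n\})^+$ always.

3) $\oplus_{\mu,\Lambda}$ is the conjunction of:
\begin{enumerate}
\item[(a)] $(\nu^+)^{<\mu}=\nu^+$ for every cardinal
$\nu\in[\mu,\Lambda)$,
\item[(b)] there is a graded colouring $c^*$ such that for every graded
colouring $c$ there is a one-to-one $h:\Lambda\to\Lambda$ with
$\nu(h(x))=\nu(x)$ for all $x$, and $c^*(h''v)=c(v)$ for all $v$.
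\end{enumerate}
\end{definition}

Note that $h$ moves the points but not the colours, and that $h$ maps each
cardinal $\lambda\in(\mu,\Lambda]$ into itself.

\begin{claim}\label{functions}
Assume $\oplus_{\mu,\Lambda}$, $\mu<\lambda\le\Lambda$, $i_*<\mu$, and
$0<n_i<\omega$ for $i<i_*$. There are graded functions
$F^*_i:\lambda^{n_i}\to\lambda$ with the following property. For any graded
$F_i:\lambda^{n_i}\to\lambda$ $(i<i_*)$ there is a one-to-one
$h:\lambda\to\lambda$ such that $\nu(h(x))=\nu(x)$ and
\[
F_i^*(h(x_1),\dots,h(x_{n_i}))=F_i(x_1,\dots,x_{n_i})
\]
for all $i$ and all arguments.
\end{claim}

\begin{proof}
By \ref{graded}(3)(a) there is a bijection
$\cd:{}^{<\mu}\Lambda\to\Lambda$ which maps ${}^{<\mu}(\nu^+)$ onto $\nu^+$
for every $\nu\in[\mu,\Lambda)$. Given the $F_i$, the \emph{table} of a
non-empty finite $v\subseteq\lambda$ is the sequence consisting of $\max v$
followed by the values $F_i(\bar x)$, for $i<i_*$ and
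$\bar x\in{}^{n_i}v$, in lexicographic order. Let $c(v)$ be the code of
this table, and let $c(v)=0$ if $v\nsubseteq\lambda$. Then $c$ is graded.

Define $F_i^*$ from $c^*$ alone, by decoding. For $y<\lambda$ let $\ell(y)$
be the first entry of $\cd^{-1}(c^*(\{y\}))$, or $0$ if there is none. Let
$\bar y\in{}^{n_i}\lambda$ have range $v$. In a table of $\ell''v$ a
certain place is reserved for $(i,\ell(\bar y))$. Let $F^*_i(\bar y)$ be
the entry of $\cd^{-1}(c^*(v))$ in this place, or $0$ if there is none.
These functions are graded. If $h$ is as in \ref{graded}(3)(b) for $c$,
then $\ell(h(x))=x$ for $x<\lambda$, so $h\rest\lambda$ is as required.
\end{proof}

\begin{claim}\label{classes}
If $\oplus_{\mu,\Lambda}$ holds and $\mu<\lambda\le\Lambda$, then each
class in \ref{main} has a universal member in $\lambda$.
\end{claim}

\begin{proof}
First note:
\begin{enumerate}
\item[$(*)$] a structure $M$ of cardinality $\lambda$, with at most $\mu$
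operations, is isomorphic to one with universe $\lambda$ and graded
operations.
\end{enumerate}
[Why? Write $M$ as the union of an increasing sequence of substructures
$M_\nu$ of cardinality $\nu^+$, for the cardinals $\nu\in[\mu,\lambda)$.
As $\bigcup_{\nu'<\nu}M_{\nu'}$ has cardinality $\le\nu$, we can enumerate
$M$ so that each $M_\nu$ has universe $\nu^+$.]

Let $G^*$ be as in \ref{functions} for a single binary function.

\smallskip\noindent\underline{Clause (a)}: By \ref{standard}(2) it is
enough to treat the universal theories. For $T^0_{\ceq}$ let $M^*$ have
$P=\lambda$ and $Q=\lambda\times\lambda$, taken disjoint. Two pairs are
$E$-equivalent if they have the same first coordinate, and
\[
F((y,\xi),z)=(y,G^*(y,z)).
\]
Let $M\models T^0_{\ceq}$ be as in $(*)$, and let $h$ be given by
\ref{functions} for $F^M$. For $a\in Q^M$ let $\hat a=\min(a/E^M)$. Map
$z\in P^M$ to $h(z)$, and map $a\in Q^M$ to $(h(\hat a),a)$. This is an
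embedding, because $G^*(h(\hat a),h(z))=F^M(\hat a,z)=F^M(a,z)$ and
$F^M(a,z)$ is equivalent to $a$.

For $T^0_{\feq}$ let $P$ and $Q$ be two copies of $\lambda$, and let
$y\,E_z\,y'$ iff $G^*(y,z)=G^*(y',z)$. Given $M$ with universe $\lambda$,
apply \ref{functions} to the function sending $(a,z)\in Q^M\times P^M$ to
$\min(a/E^M_z)$ and the other pairs to $0$.

\smallskip\noindent\underline{Clause (b)}: Apply \ref{functions} to the
characteristic functions of the relations. For graphs, join $y\ne y'$ iff
$G^*(y,y')=G^*(y',y)=1$.

\smallskip\noindent\underline{Clause (c)}: Let $W$ be an
$\mathbb F_p$-vector space with universe $\lambda$ in which $\nu^+$ is a
subspace for every $\nu\in[\mu,\lambda)$. Let $U$ have the basis
$\langle e_x:x<\lambda\rangle$. For an alternating bilinear map
$\beta:U\times U\to W$, let $H_\beta$ be $U\times W$ with the product
\[
(a,b)(a',b')=(a+a',\,b+b'+\tfrac12\beta(a,a')).
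\]
It belongs to the class, and by the Baer correspondence every member of
cardinality $\lambda$ embeds into some $H_\beta$. Arguing as in $(*)$, we
can re-index the basis and apply an automorphism of $W$ so that
$(x,x')\mapsto\beta(e_x,e_{x'})$ becomes graded.

Let $\beta^*(e_y,e_{y'})$ be $G^*(y,y')$ if $G^*(y,y')=-G^*(y',y)$, and
zero otherwise. For $h$ as in \ref{functions}, the map
$e_x\mapsto e_{h(x)}$ and the identity on $W$ induce an embedding of
$H_\beta$ into $H_{\beta^*}$.

\smallskip\noindent\underline{Clause (d)}: Apply \ref{functions} with one
function $F^*$ for each function symbol $F$ and one function $R^*$ for each
predicate $R$. Let $B$ have the universe
$\bigcup\{{}^\omega(\nu^+):\mu\le\nu<\lambda\}$. It has cardinality
$\lambda$, as $\mu>\aleph_0$. Define
\begin{align*}
F^B(\eta_1,\dots,\eta_n)&=
\langle F^*(\eta_1(k+1),\dots,\eta_n(k+1)):k<\omega\rangle,\\
R^B(\eta_1,\dots,\eta_n)&\Leftrightarrow R^*(\eta_1(1),\dots,\eta_n(1))=1.
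\end{align*}
Let $M$ be as in $(*)$ and let $h_0$ be the identity on $\lambda$. Let
$h_{k+1}$ be given by \ref{functions} for the graded functions
$h_k\circ F^M$ and the characteristic functions of the $R^M$. Then
$F^*(h_{k+1}(\bar x))=h_k(F^M(\bar x))$, so
$x\mapsto\langle h_k(x):k<\omega\rangle$ embeds $M$ into $B$.

Lastly, regard a Steiner triple system as a structure with an idempotent
binary operation, giving the third point of a block. Take $B$ as above for
one binary operation. Call a three-element subset of $B$ a block if the
product of any two distinct members, in either order, is the third. Two
points lie in at most one block. Adding new third points for the uncovered
pairs, in $\omega$ rounds, yields a Steiner triple system of cardinality
$\lambda$, and it is universal.
\end{proof}

\begin{remark}\label{regular}
For regular $\lambda$, the restriction to graded $F_i$ in \ref{functions}
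can be dropped if we drop the demand $\nu(h(x))=\nu(x)$. Indeed, first
transport the arguments of the $F_i$ by an increasing $e:\lambda\to\lambda$
with $e(x)>F_i(\bar x)$ for all $i$ and all $\bar x$ from $x+1$. So there is
a function from $\lambda\times\lambda$ to $\lambda$ which embeds every
other one with its values unchanged. For this notion of a universal
function, which goes back to Sierpi\'nski, see \cite{LMSW}.
\end{remark}

\section{On the forcing}\label{s2}

\begin{hypothesis}\label{hyp}
From now on GCH holds and $\mu,\Lambda,\chi$ are as in \ref{main}. The
function $\nu$ is computed in the ground model.

1) The set of \emph{levels} is
\[
\Theta=\{\mu\}\cup\{\kappa^+:\mu\le\kappa<\Lambda,\ \kappa=\mu
\text{ or }\kappa\text{ is a successor cardinal}\}.
\]
Let $\kappa_\mu=\mu$, and for a level $\theta=\kappa^+>\mu$ let
$\kappa_\theta=\kappa$.

2) An \emph{edge} is a non-empty finite subset of $[\mu,\Lambda)$. For an
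edge $v$ let $v^{[\theta]}=v\setminus\kappa_\theta$. So $v^{[\mu]}=v$.

3) Fix $\pi:[\mu,\Lambda)\to\Lambda$ such that $\nu(\pi(y))=\nu(y)$ for all
$y$, and every $x<\Lambda$ has $\nu(x)^+$ preimages. So
$\pi''(v\setminus v^{[\theta]})\subseteq\kappa_\theta$ for every edge $v$.

4) Fix a sufficiently large regular cardinal $\Upsilon$.
\end{hypothesis}

If $\kappa$ is $\mu$ or a successor cardinal in $(\mu,\Lambda]$, then
$\kappa^{<\kappa}=\kappa$ and there are fewer than $\kappa$ levels
$\le\kappa$. In particular this holds when $\kappa$ is itself a level. We
use these facts freely.

\begin{definition}\label{pattern}
1) A \emph{pattern} $p$ consists of $u_\theta$, $w_\theta$,
$\langle A_{\theta,\alpha}:\alpha\in w_\theta\rangle$, $S_\theta$ and
$t_\theta$, for $\theta\in\Theta$. We add a superscript $p$ when needed,
and let $A_{\theta,\alpha}=\emptyset$ for $\alpha\notin w_\theta$. We
demand:
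\begin{enumerate}
\item[(a)] $u_\theta\subseteq[\kappa_\theta,\Lambda)$ and
$w_\theta\subseteq\chi$ have cardinality $<\theta$, and
$A_{\theta,\alpha}\subseteq u_\theta$,
\item[(b)] $S_\theta$ and $t_\theta$ are functions with the same domain, a
set of edges included in $u_\theta$; for $v$ in this domain
$t_\theta(v)<\theta$ and $S_\theta(v)$ is a subset of $\nu(v)^+$ of
cardinality $<\theta$; moreover $|S_\mu(v)|\le1$,
\item[(c)] if $\sigma<\theta$ are levels, then
$u_\sigma\setminus\kappa_\theta\subseteq u_\theta$,
$w_\sigma\subseteq w_\theta$ and
$A_{\sigma,\alpha}\setminus\kappa_\theta\subseteq A_{\theta,\alpha}$; if
also $v\in\Dom(S_\sigma)$ and $v^{[\theta]}\neq\emptyset$, then
$v^{[\theta]}\in\Dom(S_\theta)$ and
$S_\sigma(v)\subseteq S_\theta(v^{[\theta]})$,
\item[(d)] if $\alpha\ne\beta$, then every edge included in
$A_{\theta,\alpha}\cap A_{\theta,\beta}$ belongs to $\Dom(S_\theta)$.
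\end{enumerate}
The members of the sets $w_\theta$ are the \emph{indices} of $p$. The
members of $\Dom(S_\theta)$ are said to be \emph{recorded} at level
$\theta$.

2) $p\le q$ means that for every level $\theta$:
\begin{enumerate}
\item[(a)] $u^p_\theta\subseteq u^q_\theta$,
$w^p_\theta\subseteq w^q_\theta$, $S^p_\theta\subseteq S^q_\theta$ and
$t^p_\theta\subseteq t^q_\theta$,
\item[(b)] $A^q_{\theta,\alpha}\cap u^p_\theta=A^p_{\theta,\alpha}$ for
$\alpha\in w^p_\theta$,
\item[(c)] $A^q_{\theta,\alpha}\cap A^q_{\theta,\beta}=
A^p_{\theta,\alpha}\cap A^p_{\theta,\beta}$ for distinct
$\alpha,\beta\in w^p_\theta$.
\end{enumerate}

3) An \emph{instance} of $p$ is a triple $(\theta,\alpha,v)$ where $v$ is
an edge included in $A_{\theta,\alpha}$. It is \emph{recorded} if
$v\in\Dom(S_\theta)$, and \emph{pending} otherwise. The pattern is
\emph{complete} if it has no pending instance.

4) $p\rest\alpha$ is obtained by deleting the indices $\ge\alpha$ and their
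sets $A_{\theta,\beta}$; it keeps all of $u_\theta,S_\theta,t_\theta$.
The pattern $p^{\ge\theta}$ is obtained by making the levels below $\theta$
empty. Unions of patterns are taken coordinatewise.
\end{definition}

\begin{discussion}
Each index $\alpha$ will take care of one name $\dot c_\alpha$ of a
colouring. The level $\mu$ approximates $c^*$ and a set $A_\alpha$ on which
$c^*(v)=\dot c_\alpha(\pi''v)$. A level $\theta>\mu$ confines the choices
of the lower levels to sets of cardinality $<\theta$, so that a
$\Delta$-system argument applies to them.

The union of two conditions from a $\Delta$-system has pending instances.
To colour them we must decide values of the names $\dot c_\alpha$. But
these names may refer to $c^*$, and in particular to the edges still
waiting for a colour. The rank $t_\theta(v)$ prevents a vicious circle:
the value needed for $v$ can be decided using only edges of smaller rank.
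\end{discussion}

\begin{definition}\label{forcing}
By induction on $\alpha\le\chi$ we define a set $\bbP_\alpha$ of patterns,
ordered by $\le$. For $\alpha<\chi$ we also choose a $\bbP_\alpha$-name
$\dot c_\alpha$ of a graded colouring; until \ref{oplus} this choice is
arbitrary. Let
$\bbP^\theta_\alpha=\{r\in\bbP_\alpha:r=r^{\ge\theta}\}$.

1) Given $\bbP_\alpha$ and $\dot c_\alpha$, we define by induction on the
level $\theta$ when a pattern $q$ \emph{$(\alpha,\theta)$-settles} a
non-empty finite $x\subseteq\Lambda$.

For $\theta=\mu$ it means that some $r\in\bbP_\alpha$ with $r\le q$ decides
$\dot c_\alpha(x)$.

For $\theta=\kappa^+>\mu$, let $\cD^\theta_\alpha(x)$ be the set of
$s\in\bbP_\alpha$ which $(\alpha,\sigma)$-settle $x$ for every level
$\sigma<\theta$. Then:
\begin{enumerate}
\item[(a)] an \emph{$(\alpha,\theta)$-home} is a model
$N\prec(\mathscr H(\Upsilon),\in)$ of cardinality $\kappa$, closed under
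sequences of length $<\kappa$, such that $\kappa+1\subseteq N$ and
$\Theta$, $\bbP_\alpha$, $\dot c_\alpha$ and the function
$\cD^\theta_\alpha$ belong to $N$; note that $N\cap\theta$ is an ordinal
$<\theta$,
\item[(b)] $r\in\bbP_\alpha^\theta$ is \emph{$N$-generic} if for every
dense open $\cD\subseteq\bbP_\alpha$ from $N$, the set
$\{s\in\cD\cap N:s^{\ge\theta}\le r\}$ is predense above $r$ in
$\bbP_\alpha$,
\item[(c)] $q$ $(\alpha,\theta)$-settles $x$ \emph{by $N$} if $N$ is an
$(\alpha,\theta)$-home, $x\subseteq N$, and $r\le q$ for some $N$-generic
$r\in\bbP_\alpha^\theta$; omitting $N$ means for some $N$.
\end{enumerate}

2) A recorded instance $(\theta,\alpha,v)$ of $q$ is \emph{justified} when:
\begin{enumerate}
\item[(J1)] every $r\in\bbP_\alpha$ above $q^{\ge\theta}\rest\alpha$ forces
$\dot c_\alpha(\pi''e)\in S^q_\theta(v)$ for every edge $e$ with
$e^{[\theta]}=v$,
\item[(J2)] if $\theta>\mu$, then $q$ $(\alpha,\theta)$-settles $\pi''v$ by
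some $N$ with $N\cap\theta\le t^q_\theta(v)$.
\end{enumerate}

3) An \emph{approximation} is a pattern all of whose recorded instances are
justified. $\bbP_\alpha$ is the set of complete approximations whose
indices are all $<\alpha$; this uses only $\bbP_\beta$ and $\dot c_\beta$
for $\beta<\alpha$. Let $\bbP=\bbP_\chi$.
\end{definition}

\begin{observation}\label{basic}
1) The relation $\le$ is a partial order. The operations
$p\mapsto p\rest\alpha$ and $p\mapsto p^{\ge\theta}$ preserve it, and they
yield patterns $\le p$.

2) Whether $q$ $(\alpha,\theta)$-settles $x$ depends only on
$q^{\ge\theta}\rest\alpha$. So does the justification of a recorded
instance $(\theta,\alpha,v)$. Both properties pass to extensions of $q$.

3) If $p$ is an approximation, then so are $p\rest\alpha$ and
$p^{\ge\theta}$. They are complete if $p$ is.

4) Suppose that in an increasing sequence of approximations each level
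$\theta$ takes fewer than $\theta$ values. Then the union is an
approximation extending all of them, and it is complete if they all are. In
particular, $\bbP^\theta_\alpha$ is $(<\theta)$-complete.
\end{observation}

\begin{proof}
Parts (1)--(3) are immediate from the definitions. In (4), the bounds on
cardinalities hold because the levels are regular. Edges are finite, so an
instance of the union is an instance of all late enough members of the
sequence. If it is recorded in the union, then it is recorded, hence
justified, in one of them.
\end{proof}

\begin{claim}\label{union}
Assume that $q$ is an approximation, $s$ is a complete approximation, and:
\begin{enumerate}
\item[(a)] at each level, $q$ and $s$ give the same values of $S$ and $t$
to the edges recorded in both,
\item[(b)] $q\cup s$ satisfies clauses (b), (c) of \ref{pattern}(2)
relative to $q$ and relative to $s$,
\item[(c)] no pending instance $(\theta,\alpha,v)$ of $q$ has
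$v\subseteq u^s_\theta$.
\end{enumerate}
Then $q\cup s$ is an approximation extending $q$ and $s$.
\end{claim}

\begin{proof}
Clauses (a)--(c) of \ref{pattern}(1) are clear. Fix a level, omit it from
the notation, and let $A_\alpha=A^q_\alpha\cup A^s_\alpha$.

Let $v\subseteq A_\alpha\cap A_\beta$ be an edge, with $\alpha\ne\beta$. If
$\alpha,\beta\in w^q$, then $v\subseteq A^q_\alpha\cap A^q_\beta$, so $v$
is recorded in $q$. If, say, $\alpha\notin w^q$, then
$v\subseteq A^s_\alpha$, so $v$ is recorded in $s$. This gives
\ref{pattern}(1)(d).

Now let $v\subseteq A_\alpha$ be recorded in $q\cup s$. By \ref{basic}(2)
it suffices to show that this is a recorded instance of $q$ or of $s$. That
is clear if $v\subseteq A^s_\alpha$. So assume otherwise; then
$\alpha\in w^q$. If $v$ is recorded in $q$, then
$v\subseteq A_\alpha\cap u^q=A^q_\alpha$ and we are done. If $v$ is
recorded in $s$, then $v\subseteq u^s$, so $\alpha\notin w^s$ by (b). Hence
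$v\subseteq A^q_\alpha$, and $v$ is recorded in $q$ by (c).
\end{proof}

\begin{conclusion}\label{mix}
Let $p\in\bbP_\beta$.

1) If $\alpha\le\beta$ and $p\rest\alpha\le r\in\bbP_\alpha$, then
$p\cup r\in\bbP_\beta$ extends $p$ and $r$. Hence $\bbP_\alpha$ is a
complete suborder of $\bbP_\beta$.

2) If $p^{\ge\theta}\le r\in\bbP^\theta_\beta$, then $p\cup r\in\bbP_\beta$
extends $p$ and $r$, and agrees with $p$ at the levels below $\theta$.
\end{conclusion}

\begin{proof}
Apply \ref{union}. In both cases each set $A_{\sigma,\gamma}$ of the union
is the corresponding set of $p$ or of $r$, so the union is complete.
\end{proof}

\begin{claim}\label{record}
Let $(\sigma,\alpha,v)$ be a pending instance of an approximation $q$. Let
$\Theta'$ be the set of levels $\tau\ge\sigma$ at which $v^{[\tau]}$ is
non-empty and not recorded. Assume that $q$ $(\alpha,\tau)$-settles
$\pi''v^{[\tau]}$ for every $\tau\in\Theta'$. Then there is an
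approximation $q'\ge q$ which differs from $q$ only by recording
$v^{[\tau]}$ at each $\tau\in\Theta'$.
\end{claim}

\begin{proof}
If $\mu\in\Theta'$, let $X_\mu$ be the singleton of the decided value of
$\dot c_\alpha(\pi''v)$, and put $t_\mu(v)=0$. For
$\tau\in\Theta'\setminus\{\mu\}$ let $N_\tau$ witness the assumption, let
$X_\tau=N_\tau\cap\Lambda$, and put $t_\tau(v^{[\tau]})=N_\tau\cap\tau$. An
$N_\tau$-generic condition forces $\dot c_\alpha(x)\in N_\tau$ for all
non-empty finite $x\subseteq X_\tau$. So by \ref{hyp}(3), for every
$\tau\in\Theta'$:
\begin{enumerate}
\item[$(*)$] every $r\in\bbP_\alpha$ above $q^{\ge\tau}\rest\alpha$ forces
$\dot c_\alpha(\pi''e)\in X_\tau$ whenever $e^{[\tau]}=v^{[\tau]}$.
\end{enumerate}
By \ref{pattern}(1)(c), $\Theta'$ is an initial segment of
$\Theta\setminus\sigma$. If there is a least level $\tau_*$ above
$\Theta'$, and $v^{[\tau_*]}\ne\emptyset$, let
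$Z=S_{\tau_*}(v^{[\tau_*]})$. Otherwise let $Z=\nu(v)^+$. For
$\tau\in\Theta'$ put
\[
S_\tau(v^{[\tau]})=Z\cap\bigcup\{X_{\tau'}:\tau'\in\Theta',\ \tau'\le\tau\}.
\]
This defines a pattern $q'\ge q$. By \ref{pattern}(1)(d), its only new
recorded instances are the $(\tau,\alpha,v^{[\tau]})$ for $\tau\in\Theta'$.
They satisfy (J2) by the choice of $t_\tau$. They satisfy (J1) by $(*)$,
together with (J1) at $\tau_*$ or the fact that $\dot c_\alpha$ is graded.
\end{proof}

\section{On amalgamation and preserving cardinals}\label{s3}

\begin{definition}
Let $\theta=\kappa^+$ be a level $>\mu$ or be $\chi$. An approximation is
\emph{$\theta$-good} if every pending instance $(\sigma,\beta,v)$ of it has
$\sigma<\theta$ and $v\nsubseteq\kappa$. So $\chi$-good means complete.
\end{definition}

\begin{claim}\label{delta}
Let $\theta=\kappa^+$ be a level $>\mu$ or be $\chi$, and let
$p_i\in\bbP_\alpha$ for $i<\theta$. If $\theta\ne\chi$, assume that
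$p_i^{\ge\theta}$ increases with $i$. Then for some $i<j$ the union
$p_i\cup p_j$ is a $\theta$-good approximation extending $p_i$ and $p_j$.
In particular, $\bbP_\alpha$ satisfies the $\chi$-c.c.
\end{claim}

\begin{proof}
Write the superscript $i$ for $p_i$. Let
$U_i=\bigcup_{\sigma<\theta}u^i_\sigma$ and
$W_i=\bigcup_{\sigma<\theta}w^i_\sigma$; both have cardinality $<\kappa$.
We thin out the sequence three times, each time keeping $\theta$ members.
\begin{enumerate}
\item[$(*)_1$] Without loss of generality the $U_i$ and the $W_i$ form
$\Delta$-systems with roots $U$ and $W$, and $U_i\cap\kappa\subseteq U$.
\end{enumerate}
[Why? Use $\kappa^{<\kappa}=\kappa$, and then discard the at most $\kappa$
many $i$ for which $U_i\setminus U$ meets $\kappa$.]
\begin{enumerate}
\item[$(*)_2$] Without loss of generality
$A^i_{\sigma,\beta}\cap A^i_{\sigma,\gamma}\subseteq U$ for all $i$, all
$\sigma<\theta$ and all distinct $\beta,\gamma\in W$.
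\end{enumerate}
[Why? If $\theta=\chi$ then $U_i=U$. Otherwise let $i_0$ be the first
remaining $i$, so $W\subseteq w^{i_0}_\theta$. Discard the at most $\kappa$
many $i$ for which $U_i\setminus U$ meets $u_\theta^{i_0}$. A point of
$A^i_{\sigma,\beta}\cap A^i_{\sigma,\gamma}\setminus U$ would be
$\ge\kappa$. So it would belong to
$A^i_{\theta,\beta}\cap A^i_{\theta,\gamma}=
A^{i_0}_{\theta,\beta}\cap A^{i_0}_{\theta,\gamma}\subseteq u^{i_0}_\theta$,
which is impossible.]
\begin{enumerate}
\item[$(*)_3$] Without loss of generality, for $\sigma<\theta$ the
following do not depend on $i$: the sets $u^i_\sigma\cap U$ and
$w^i_\sigma\cap W$, the sets $A^i_{\sigma,\beta}\cap U$ for $\beta\in W$,
and the restrictions of $S^i_\sigma$ and $t^i_\sigma$ to subsets of $U$.
\end{enumerate}
[Why? Let $Z$ be the union of $\kappa$ with all the sets $S^i_\theta(v)$,
$v\subseteq U$, which are defined; if $\theta=\chi$ let $Z=\kappa$. The
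functions $S^i_\theta$ increase with $i$, so $|Z|=\kappa$. Let
$v\subseteq U$ be recorded in $p_i$ at a level $\sigma<\theta$. If
$v\subseteq\kappa$, then $S^i_\sigma(v)\subseteq\nu(v)^+\subseteq\kappa$.
If not, then $S^i_\sigma(v)\subseteq S^i_\theta(v^{[\theta]})$. In both
cases $S^i_\sigma(v)\subseteq Z$. Also $t^i_\sigma(v)<\kappa$. So there are
at most $\kappa^{<\kappa}=\kappa$ possibilities for these data.]

Take any remaining $i<j$. At the levels $\ge\theta$ the union agrees with
$p_j$. Fix a level $\sigma<\theta$. If $\beta\in w^i_\sigma$ and
$y\in A^j_{\sigma,\beta}\cap u^i_\sigma$, then $\beta\in W$ and $y\in U$,
so $y\in A^i_{\sigma,\beta}$ by $(*)_3$. A point of
$u^j_\sigma\setminus u^i_\sigma$ is not in $U$, by $(*)_3$. So by $(*)_2$
it belongs to $A^j_{\sigma,\beta}$ for at most one $\beta\in w^i_\sigma$.
The same holds with $i$ and $j$ exchanged. Hence \ref{union} applies.

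Let $(\sigma,\beta,v)$ be a pending instance of the union. Then
$\sigma<\theta$, and $v$ is included in neither $A^i_{\sigma,\beta}$ nor
$A^j_{\sigma,\beta}$. So $\beta\in W$, and $v$ meets
$A^j_{\sigma,\beta}\setminus A^i_{\sigma,\beta}$. This set is disjoint from
$U$ by $(*)_3$, hence from $\kappa$ by $(*)_1$.
\end{proof}

The next claim is the main point.

\begin{claim}\label{key}
For every $\alpha\le\chi$:
\begin{enumerate}
\item[(A)] If $\theta>\mu$ is a level, then every $\theta$-good
approximation with indices $<\alpha$ has an extension in $\bbP_\alpha$.
\item[(B)] Let $\theta=\kappa^+>\mu$ be a level, $r\in\bbP^\theta_\alpha$,
and $\cD\subseteq\bbP_\alpha$ dense open. Then there are $r'\ge r$ in
$\bbP^\theta_\alpha$ and $\cI\subseteq\cD$ of cardinality $\le\kappa$ such
that $\cI$ is predense above $r'$, and $s^{\ge\theta}\le r'$ for all
$s\in\cI$.
\item[(C)] Assume $\alpha<\chi$ and $X_\tau\in[\Lambda]^{<\tau}$ for
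$\tau\in\Theta$. Then every $p\in\bbP_\alpha$ has an extension in
$\bbP_\alpha$ which $(\alpha,\tau)$-settles every non-empty finite subset
of $X_\tau$, for all $\tau\in\Theta$. In particular, each
$\cD^\theta_\alpha(x)$ is dense open.
\end{enumerate}
\end{claim}

\begin{proof}
By induction on $\alpha$.

\smallskip\noindent\underline{Clause (A)}: Fix $\theta=\kappa^+$. If
$(\sigma,\beta,v)$ is a pending instance of a $\theta$-good $q$, then
$(\theta,\beta,v^{[\theta]})$ is a recorded instance of $q$. Call
$t^q_\theta(v^{[\theta]})$ the \emph{rank} of $(\sigma,\beta,v)$. We first
deal with a single instance.
\begin{enumerate}
\item[$\boxplus$] Let $q$ be $\theta$-good with indices $<\alpha$, and let
$(\sigma,\beta,v)$ be a pending instance of minimal rank. Then there is a
$\theta$-good $q'\ge q$, with indices $<\alpha$, in which this instance is
recorded. Moreover $q'$ agrees with $q$ at the levels outside
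$[\sigma,\theta)$, and $A^{q'}_{\tau,\gamma}=A^q_{\tau,\gamma}$ for all
$\tau$ and all $\gamma\ge\beta$.
\end{enumerate}
By (J2) there are a $(\beta,\theta)$-home $N$ and an $N$-generic
$r\in\bbP_\beta^\theta$ such that $r\le q$, $\pi''v^{[\theta]}\subseteq N$
and $N\cap\theta\le t^q_\theta(v^{[\theta]})$. As $\kappa\subseteq N$, we
have $\pi''v\subseteq N$. The approximation $q\rest\beta$ is $\theta$-good,
so by the induction hypothesis it has an extension $q^*\in\bbP_\beta$. Note
that $r\le q^*$.
\begin{enumerate}
\item[$(*)_1$] No pending instance $(\tau,\gamma,e)$ of $q$ has
$e\subseteq N$.
\end{enumerate}
[Why? Suppose one does. Consider the set of $s\in\bbP_\beta$ which either
record $e^{[\theta]}$ at level $\theta$, or have no extension that does.
It is dense open and belongs to $N$. So some member $s\in N$ of it is
compatible with $q^*$. Since $q^*$ records $e^{[\theta]}$ at level
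$\theta$, so does $s$, with the same value of $t_\theta$. Thus the rank of
$(\tau,\gamma,e)$ belongs to $N\cap\theta$, and so it is smaller than the
rank of $(\sigma,\beta,v)$, a contradiction.]
\begin{enumerate}
\item[$(*)_2$] The set $\cD$ of those $s\in\cD^\theta_\beta(\pi''v)$ which
satisfy $u^q_\tau\cap\kappa\subseteq u^s_\tau$ for all levels
$\tau<\theta$ is dense open in $\bbP_\beta$, and belongs to $N$.
\end{enumerate}
[Why? The set $\cD^\theta_\beta(\pi''v)$ is dense open by clause (C) for
$\beta$, and it belongs to $N$. Any condition can be extended by adding
$u^q_\tau\cap\kappa$ to $u_\tau$ for each $\tau<\theta$, with no other
change. Lastly, the set of pairs $(\tau,y)$ with $\tau<\theta$ and
$y\in u^q_\tau\cap\kappa$ is a subset of $N$ of cardinality $<\kappa$, so
it belongs to $N$.]

Choose $s_0\in\cD\cap N$ compatible with $q^*$ such that
$s_0^{\ge\theta}\le r$. Extending $q^*$, we may assume $s_0\le q^*$. Let
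$s=s_0^{\ge\sigma}$ and $q_1=q\cup s$.
\begin{enumerate}
\item[$(*)_3$] $q_1$ is an approximation extending $q$ and $s$. It agrees
with $q$ at the levels outside $[\sigma,\theta)$, and it has the same sets
$A_{\tau,\gamma}$ for $\gamma\ge\beta$.
\end{enumerate}
[Why? The second sentence holds as $s\in\bbP^\sigma_\beta$ and
$s^{\ge\theta}\le q$. For the first we check the assumptions of
\ref{union}. Clause (a) holds as $q^*$ extends both $q\rest\beta$ and $s$.
So does clause (b) as far as indices $<\beta$ are concerned, because
$A^{q_1}_{\tau,\gamma}\subseteq A^{q^*}_{\tau,\gamma}$ for $\gamma<\beta$.
For $\gamma\ge\beta$ we have
$A^{q_1}_{\tau,\gamma}=A^q_{\tau,\gamma}\subseteq u^q_\tau$, which gives
the remaining cases. For $\tau<\theta$ the set $u^s_\tau$ belongs to $N$
and has cardinality $<\kappa$, so it is included in $N$. Hence clause (c)
follows from $(*)_1$.]
\begin{enumerate}
\item[$(*)_4$] $q_1$ is $\theta$-good.
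\end{enumerate}
[Why? It has no pending instances at levels $\ge\theta$. Suppose
$(\tau,\gamma,e)$ is pending in $q_1$ and $e\subseteq\kappa$. As $q$ is
$\theta$-good, this is not an instance of $q$. So $\gamma\in w^s_\tau$, and
in particular $\tau\ge\sigma$. By the choice of $\cD$ we have
$e\subseteq u^s_\tau$, hence $e\subseteq A^s_{\tau,\gamma}$. This
contradicts the completeness of $s$.]

Since $s_0\in\cD^\theta_\beta(\pi''v)$, by \ref{basic}(2) the approximation
$q_1$ $(\beta,\tau)$-settles $\pi''v$, and hence $\pi''v^{[\tau]}$, for
every level $\tau\in[\sigma,\theta)$. So we can record $(\sigma,\beta,v)$
by \ref{record}. This proves $\boxplus$.

Now let $q_0$ be the given $\theta$-good approximation. We build an
increasing sequence $\langle q_\xi\rangle$, taking unions at limits. If
$q_\xi$ is complete we stop. Otherwise we apply $\boxplus$ to a pending
instance $(\sigma_\xi,\beta_\xi,v_\xi)$ of minimal rank and get
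$q_{\xi+1}$. Different steps treat different instances.
\begin{enumerate}
\item[$(*)_5$] If the steps $\xi<\delta$ have been carried out and
$\tau<\theta$ is a level, then $J=\{\xi<\delta:\sigma_\xi\le\tau\}$ has
cardinality $<\tau$.
\end{enumerate}
[Why? Call $(\sigma,\gamma,y)$ an \emph{entry} of $q_\xi$ if
$\sigma\le\tau$ and $y\in A^{q_\xi}_{\sigma,\gamma}$. Each $q_\xi$ has
fewer than $\tau$ entries. An entry $(\sigma,\gamma,y)$ which is not in
$q_0$ first appears in some $q_{\zeta+1}$, and then $\zeta\in J$ and
$\gamma<\beta_\zeta$.

For $\xi\in J$, call $\zeta$ a \emph{parent} of $\xi$ if for some
$y\in v_\xi$ the entry $(\sigma_\xi,\beta_\xi,y)$ first appears in
$q_{\zeta+1}$. So $\xi$ has finitely many parents, and each parent $\zeta$
satisfies $\zeta<\xi$ and $\beta_\zeta>\beta_\xi$. Let the depth of $\xi$
be $0$ if it has no parents, and otherwise one more than the maximal depth
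of a parent. All depths are finite.

The instance treated at a step of depth $k$ is determined by finitely many
entries, each coming from $q_0$ or from a step of depth $<k$. So by
induction on $k$, fewer than $\tau$ steps have depth $k$. This is enough if
$\tau>\aleph_0$. If $\tau=\aleph_0$ and $J$ is infinite, K\"onig's lemma
gives $\xi_0,\xi_1,\dots$ with $\xi_k$ a parent of $\xi_{k+1}$. Then
$\beta_{\xi_0}>\beta_{\xi_1}>\cdots$, a contradiction.]

The levels $\ge\theta$ never change, and a level $\tau<\theta$ changes only
at steps with $\sigma_\xi\le\tau$. So by $(*)_5$ and \ref{basic}(4) the
union at a limit stage is an approximation, and clearly it is
$\theta$-good. By $(*)_5$ again there are fewer than $\kappa$ steps
altogether. Hence the construction stops, at a member of $\bbP_\alpha$.

\smallskip\noindent\underline{Clause (B)}: We try to choose an increasing
continuous sequence of $r_i\in\bbP^\theta_\alpha$, with $r_0=r$, and
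conditions $p_i\in\cD$, for $i<\theta$. If $\{p_j:j<i\}$ is predense above
$r_i$, we are done. Otherwise choose $p_i\in\cD$ above $r_i$ and
incompatible with all the earlier $p_j$, and let
$r_{i+1}=p_i^{\ge\theta}$. If this went on for $\theta$ steps, then by
\ref{delta} and clause (A) two of the $p_i$ would be compatible.

\smallskip\noindent\underline{Clause (C)}: First extend $p$ so as to decide
$\dot c_\alpha(x)$ for all non-empty finite $x\subseteq X_\mu$. Then go
through the levels $\theta=\kappa^+>\mu$ in increasing order, taking unions
at limits.

At stage $\theta$, with current condition $p$, choose an
$(\alpha,\theta)$-home $N\supseteq X_\theta\cup\{p^{\ge\theta}\}$. List its
dense open subsets of $\bbP_\alpha$ as $\langle\cD_i:i<\kappa\rangle$.
Build an increasing continuous sequence of
$r_i\in N\cap\bbP^\theta_\alpha$, with $r_0=p^{\ge\theta}$, by applying
clause (B) inside $N$ to $r_i$ and $\cD_i$. The predense set obtained
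belongs to $N$ and has cardinality $\le\kappa$, so it is included in $N$.
Thus $r=\bigcup_{i<\kappa}r_i$ is $N$-generic. Replace $p$ by $p\cup r$,
using \ref{mix}(2).

A level $\sigma$ changes only at the stages $\theta\le\sigma$, so
\ref{basic}(4) applies at limits and at the end.
\end{proof}

\begin{claim}\label{preserve}
1) $\bbP$ is $(<\mu)$-complete, satisfies the $\chi$-c.c., and has
cardinality $\chi$.

2) Let $\nu\in[\mu,\Lambda)$ be a cardinal, $\dot f$ a name of a function
from $\nu$ to the ordinals, and $p\in\bbP$. There are $q\ge p$ and sets
$X_i$ of cardinality $\le\nu$ such that $q\Vdash\dot f(i)\in X_i$ for all
$i<\nu$. If $\nu>\mu$ is a limit cardinal, we can have $|X_i|<\nu$.

3) $\bbP$ preserves cardinals and cofinalities.
\end{claim}

\begin{proof}
1) By \ref{basic}(4), \ref{delta} and GCH.

2) If $\nu$ is $\mu$ or a successor cardinal, let $\theta_i=\nu^+$.
Otherwise let $\theta_i=(|i|+\mu)^{++}$. These are levels. Build an
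increasing continuous sequence $\langle p_i:i\le\nu\rangle$ with $p_0=p$.
At step $i$, apply \ref{key}(B) at the level $\theta_i$ to
$p_i^{\ge\theta_i}$ and the set of conditions deciding $\dot f(i)$. With
the resulting $r'$ let $p_{i+1}=p_i\cup r'$. This confines $\dot f(i)$ to a
set of cardinality $<\theta_i$.

A level $\sigma$ changes only at the steps with $\theta_i\le\sigma$, and
there are fewer than $\sigma$ of them. So the unions exist by
\ref{basic}(4), and $q=p_\nu$ is as required.

3) Suppose a regular cardinal gets a smaller cofinality $\nu$. Completeness
excludes $\nu<\mu$, part (2) excludes $\mu\le\nu<\Lambda$, and the chain
condition excludes $\nu\ge\Lambda$.
\end{proof}

\begin{claim}\label{dense}
For $\alpha<\chi$ and $x<\Lambda$, the set of $q\in\bbP$ with
$x\in\pi''A^q_{\mu,\alpha}$ is dense.
\end{claim}

\begin{proof}
Let $p\in\bbP$. We may assume that $\alpha\in w_\tau$ for all $\tau$. Let
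$X_\tau=\pi''A_{\tau,\alpha}\cup\{x\}$. Extend $p\rest\alpha$ by
\ref{key}(C) and use \ref{mix}(1); this does not change the sets
$A_{\tau,\alpha}$. So we may assume that $p$ $(\alpha,\tau)$-settles all
non-empty finite subsets of $X_\tau$, for every $\tau$.

Let $\nu=\nu(x)$ and let $\Theta_x$ be the set of levels $\le\nu^+$. The
set $\bigcup\{u_\tau:\tau\in\Theta_x\}$ has cardinality $\le\nu$, so we can
choose $y$ outside it with $\pi(y)=x$. As $\nu\le y<\nu^+$, we have
$y\ge\kappa_\tau$ iff $\tau\in\Theta_x$. Add $y$ to $u_\tau$ and to
$A_{\tau,\alpha}$ for all $\tau\in\Theta_x$. The result is an approximation
extending $p$.

Its pending instances have the form $(\sigma,\alpha,v)$ with
$\sigma\in\Theta_x$, and for them $\pi''v^{[\tau]}\subseteq X_\tau$ for all
$\tau\ge\sigma$. Record them one after another by \ref{record}, taking
unions at limits. No points or indices are added in this process, so it
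ends with a condition.
\end{proof}

\begin{theorem}\label{oplus}
For a suitable choice of the names $\dot c_\alpha$, the forcing $\bbP$
forces $\oplus_{\mu,\Lambda}$ and $2^\mu=2^\Lambda=\chi$.
\end{theorem}

\begin{proof}
A name of a graded colouring can be given by $\Lambda$ maximal antichains,
with ordinals attached to their members. By \ref{delta} such a name
involves at most $\Lambda$ conditions, so it is a $\bbP_\beta$-name for
some $\beta<\chi$. For each $\beta$ there are at most
$\chi^\Lambda=\chi$ such names. By \ref{mix}(1) and the usual bookkeeping,
we can choose the $\dot c_\alpha$ so that each of them occurs.

Let $G\subseteq\bbP$ be generic, and let
$A_\alpha=\bigcup\{A^p_{\mu,\alpha}:p\in G\}$. Let $c^*(v)=\xi$ if
$S^p_\mu(v)=\{\xi\}$ for some $p\in G$, and let $c^*(v)=0$ otherwise. This
is a graded colouring.

Let $c\in\bfV[G]$ be a graded colouring, and choose $\alpha$ with
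$c=\dot c_\alpha[G\cap\bbP_\alpha]$. By \ref{dense} we can choose
$h(x)\in A_\alpha$ with $\pi(h(x))=x$, for each $x<\Lambda$. Then $h$ is
one-to-one and $\nu(h(x))=\nu(x)$. Let $v\subseteq\Lambda$ be non-empty and
finite. Some $p\in G$ has $h''v\subseteq A^p_{\mu,\alpha}$. As $p$ is
complete, (J1) applied to $r=p\rest\alpha$ gives $c(v)\in S^p_\mu(h''v)$.
So $c^*(h''v)=c(v)$.

This proves \ref{graded}(3)(b). Clause (a) there holds in $\bfV$, and it is
preserved because $\bbP$ adds no sequences of ordinals of length $<\mu$.

Counting names gives $2^\Lambda\le\chi$. By \ref{dense}, each
$A_\alpha\cap\mu^+$ has cardinality $\mu^+$. For $\alpha\ne\beta$ we have
$|A_\alpha\cap A_\beta|<\mu$, by \ref{pattern}(2)(c). So subsets of
cardinality $\mu$ of different sets $A_\alpha\cap\mu^+$ are different, and
$\chi\le(\mu^+)^\mu=2^\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use the forcing of \ref{oplus}, recalling \ref{preserve}. The cardinals
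$\lambda\in(\mu,\Lambda]$ are covered by \ref{classes}. In the extension
$2^{<\mu}=\mu$ and $2^{<\chi}=\chi$, and by counting names GCH holds from
$\chi$ on. So the remaining cardinals satisfy $2^{<\lambda}=\lambda$, and
they are covered by \ref{standard}.
\end{proof}

\begin{remark}\label{cohen}
Adding $\chi$ Cohen subsets of $\mu$ to $\bfV$ gives the same cardinals and
the same values of $2^\nu$. In that extension a countable theory with the
independence property, such as $T_{\ceq}$, has a universal model in no
$\lambda\in(\mu,\chi)$. This is the well known argument from the appendix
of \cite{KS92}. A candidate lies in the extension by $\lambda$ of the Cohen
sets. Take a model in which $\mu^+$ of the other Cohen sets are definable
on a sequence of $\mu$ tuples. If it embeds into the candidate, the image
of this sequence lies in an extension by only $\mu$ further Cohen sets.
Then so do all $\mu^+$ of them, which is absurd.
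\end{remark}

\begin{remark}\label{mahlo}
Let $\theta\in(\mu,\Lambda)$ be inaccessible in $\bfV$. By
\ref{preserve}(2), every new function from $\theta$ to $\theta$ is
dominated by an old one. So $\mathfrak d_\theta=\theta^+$ in $\bfV^{\bbP}$,
and every new club of $\theta$ contains an old one.

Now let $\lambda\in(\mu,\Lambda)$ be Mahlo in $\bfV$, with club guessing on
the inaccessibles below it, as holds in $\mathbf L$. In $\bfV^{\bbP}$ the
cardinal $\lambda$ is weakly Mahlo, the club guessing is preserved, and
$2^\theta>\lambda$ for every $\theta\in[\mu,\lambda)$. Still, $T_{\ceq}$
has a universal model in $\lambda$. So the assumption on
$\mathfrak d_\theta$ in \cite[1.5]{Sh:1164} cannot be replaced by the same
assumption on $2^\theta$.
\end{remark}

\end{document}
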